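# Constructible Orderings Characterize the Logic of Subintervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic of subintervals is the fragment of Halpern and Shoham's interval logic whose only modality is "during". Its satisfiability problem is decidable over dense linear orderings, and undecidable over finite and over discrete ones. The case of arbitrary linear orderings was left open. We prove that it is decidable. More precisely, every satisfiable formula has a finitely described model whose ordering is constructible, that is, obtained from singletons by finitely many sums and shuffles. The result holds for strict and for proper subintervals, with or without point intervals, and extends to superintervals. The aim of reducing to constructible objects comes from Braipson and Clara. The proof's main new ingredient is a compactness theorem that reduces any model to a finite skeleton.

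## 1 Introduction

The interval logic of Halpern and Shoham [8] is a modal logic evaluated on the intervals of a linear ordering, with one modality for each relative position of two intervals. It is undecidable, and much effort has gone into classifying its fragments. The *logic of subintervals* keeps a single modality, which states that a formula holds on some interval inside the current one.

The decidability of this logic depends on the orderings allowed. Satisfiability is PSPACE-complete over dense orderings [4, 14], whereas Marcinkowski and Michaliszyn proved it undecidable over finite and over discrete orderings [11]. Their result leaves open the class of all linear orderings, and to our knowledge this case has remained open (see, e.g., [1]). We settle it. We prove that a formula satisfiable over some ordering, of any cardinality, has a finitely described model over a *constructible* ordering. Decidability follows, for subintervals and for superintervals.

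This resembles the theorem of Läuchli and Leonard [10] that every satisfiable first-order sentence about linear orderings has a finitely described model. Their composition argument does not apply here, because a proposition on intervals is an arbitrary binary relation.

The aim of reducing to constructible objects comes from Braipson and Clara [2], and our proof resembles in outline their argument for automata on scattered orderings. There, one summarizes pieces of a word in a finite semigroup and argues by induction on a bounded height. The part of the word that approaches a limit, whatever its cofinality, is replaced by a power of a constructible piece of smaller height. In our setting the summaries are sets of subformulas, the height is their size, and the powers are shuffles. Since summaries combine by union, they stabilize near every limit. This takes the place of the theorem of Colcombet [6] used in [2]. No statement of [2] is used (see Remark 19).

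Several neighboring cases are known. Over finite orderings, the logic becomes decidable if the subinterval relation is made reflexive [12] or if valuations are assumed homogeneous [1]. Over all linear orderings, the one-modality fragments for "meets", "before", "starts", "finishes" and their converses are decidable [5, 7], and those for "overlaps" and its converse are undecidable [3]. Our result therefore completes the classification of the one-modality fragments over this class. Our use of atoms and requests is standard in this literature. The device of arranging rectangles along a dense diagonal appears in the work of Hirsch and Reynolds on the real plane [9].

The obstacle specific to intervals is that their labeling is two-dimensional. A thin band of intervals can match one part of the ordering with a distant part, point by point. This is the source of undecidability in [11]. Modifying one part then forces a modification of the other, and so on. Theorem 14 shows that this propagation can be stopped after finitely many steps.

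Section 2 introduces the logic and rephrases it in terms of labelings. Section 3 defines constructible orderings and finite descriptions of labelings. Section 4 studies how an arbitrary labeling behaves at limits. Section 5 proves the skeleton theorem and derives the main result.

## 2 Preliminary Notions

### 2.1 Orderings and Shuffles

We work in ZFC and refer to [13] for background. All orderings are linear and non-empty. We write $I+J$ and $\sum_{q\in Q}L_q$ for ordered sums, and $-L$ for the reverse of $L$. A *segment* is a non-empty convex subset.

A coloring of an ordering by a finite set $C$ is *dense* if every color occurs between any two distinct elements. By the back-and-forth argument, any two densely $C$-colored countably infinite orderings without endpoints are isomorphic as colored orderings [13, Chapter 7]. The *shuffle* of countable orderings $(L_k)_{k\in C}$ is $\sum_{q\in\mathbb Q}L_{k(q)}$, where $k$ is a dense coloring of $\mathbb Q$. It is well defined up to isomorphism.

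### 2.2 The Logic of Subintervals

We represent an interval of $L$ by a *cell* $(x,y)$ with $x\le y$, and call $x$ its *row* and $y$ its *column*. A cell $c'=(x',y')$ is *contained* in $c=(x,y)$, written $c'\subseteq c$, if $x\le x'$ and $y'\le y$. It is *strictly inside* $c$ if $x<x'$ and $y'<y$.

Formulas are built from proposition letters with the Boolean connectives and two modalities. A model assigns a set of cells of $L$ to each letter. The modalities have the following meaning:

- $\langle D\rangle\varphi$ holds at $c$ if $\varphi$ holds at some cell strictly inside $c$;
- $\langle P\rangle\varphi$ holds at $c$ if $\varphi$ holds at some cell $c'\subseteq c$ with $c'\ne c$.

A formula is *satisfiable over $L$* if it holds at some cell of some model on $L$.

The literature uses either of the two modalities, and sometimes excludes the point intervals $(x,x)$. Our language covers all these variants. Indeed, $\langle P\rangle\top$ holds exactly when $x<y$. Point intervals are thus excluded by conjoining $\langle P\rangle\top$ to the formula and to the argument of every modality.

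**Example 1.** Let $\mathit{long}=\langle D\rangle\top$ and $\mathit{two}=\langle P\rangle\top\wedge\neg\mathit{long}$. The latter holds at the cells made of two consecutive elements. The formula
$$\langle D\rangle\mathit{long}\;\wedge\;\neg\langle D\rangle\neg\bigl(\mathit{long}\to\langle D\rangle\mathit{long}\wedge\langle D\rangle\mathit{two}\bigr)$$
has neither a dense nor a discrete model. It is satisfiable over $1+Z+1$, where $Z$ is the shuffle of the two-element ordering.

### 2.3 Exact Labelings

A *grid* is either the set of cells of an ordering, called its *triangle*, or a product $I\times J$ of two orderings, called a *rectangle*. The notions of row, column, containment and being strictly inside apply to both. The *corner* of a grid, when it exists, is the cell formed by its first row and its last column. It contains all the other cells.

**Definition 2.** A *system* consists of a finite set $S$ of *requests*, each declared *strict* or *proper*, a finite set $A$ of *atoms*, and two maps $\mathrm{req},\mathrm{obs}:A\to2^S$. We write $c'\prec_s c$ if $s$ is strict and $c'$ is strictly inside $c$, or if $s$ is proper, $c'\subseteq c$ and $c'\neq c$.

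Let $\lambda$ label the cells of a grid by atoms. A cell $c'$ is a *witness* of $s$ if $s\in\mathrm{obs}\,\lambda(c')$. The labeling is *exact over the base* $B\subseteq S$ if, for every cell $c$,
$$\mathrm{req}\,\lambda(c)=B\cup\{s\mid s\text{ has a witness }c'\prec_s c\}.$$
The base of a triangle is always empty.

For a set $\Gamma$ of atoms, $\mathrm{obs}\,\Gamma$ denotes $\bigcup_{a\in\Gamma}\mathrm{obs}\,a$.

**Proposition 3.** *From a formula $\chi$ one can compute a system and a set $A_\chi$ of atoms with the following property. The formula $\chi$ is satisfiable over $L$ if and only if some exact labeling of the triangle of $L$ uses an atom of $A_\chi$.*

*Proof.* Let $S$ be the set of subformulas $\langle D\rangle\varphi$ (strict) and $\langle P\rangle\varphi$ (proper) of $\chi$. An atom is a truth assignment to $S$ and to the letters of $\chi$. It gives a truth value to every subformula. Let $\mathrm{req}\,a$ consist of the elements of $S$ that are true in $a$, and $\mathrm{obs}\,a$ of those whose argument is true in $a$. Let $A_\chi$ consist of the atoms in which $\chi$ is true.

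Every model induces an exact labeling. Conversely, an exact labeling defines a model. By induction on subformulas, the truth values in this model are those given by the labels. ∎

An exact labeling of a triangle remains exact when restricted to the triangle of a segment. We can therefore assume that $L$ has both endpoints and that the atom of $A_\chi$ labels the corner.

**Example 4.** Take one strict request $s$ and three atoms $a^-,a,a^+$, whose pairs $(\mathrm{req},\mathrm{obs})$ are $(\emptyset,\emptyset)$, $(\emptyset,\{s\})$ and $(\{s\},\emptyset)$. Let $L=\omega+\omega+1$, with elements $x_0<x_1<\dots<y_0<y_1<\dots<t$. Label each $(x_i,y_i)$ by $a$. Label by $a^+$ the cells that have some $(x_i,y_i)$ strictly inside them, and all remaining cells by $a^-$. This labeling is exact. Its witnesses form a thin band that matches the two copies of $\omega$.

From now on, a system is fixed.

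## 3 Constructible Orderings and Labelings

**Definition 5.** The *constructible* orderings form the least class that contains the singletons and is closed under $+$ and under shuffles of finitely many orderings.

An *$n$-host* is a shuffle of finitely many countable orderings that include the finite orderings of sizes $1,\dots,n$. Hosts are useful because they can be decomposed in many ways. Different parts of a labeling can then use the same host independently.

**Lemma 6.** *Let $Z$ be an $n$-host. For $q\in\mathbb Q$, let $I_q$ be a finite sum of singletons and copies of $Z$, with at most $n$ consecutive singletons. If $I_q=Z$ for a dense set of indices $q$, then $\sum_q I_q\cong Z$.*

*Proof.* Let $Z$ be the shuffle of $(L_k)_{k\in C}$. Decompose each copy of $Z$ into its summands $L_k$, and regard each maximal run of singletons as one further summand $L_k$. This writes $\sum_qI_q$ as a sum over a countable $C$-colored ordering without endpoints. Between any two summands lies an open interval of the index set of some copy of $Z$. The coloring is therefore dense, and the sum is isomorphic to $Z$. ∎

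We next define finite notations for labelings. An ordering is *marked* if each of its elements is declared to be either *solid* or a *zone*. Intuitively, a solid element stands for one point and a zone stands for a host. A cell is solid if both its coordinates are. We write $u\lhd u'$ if $u<u'$, or if $u=u'$ is a zone. For $c=(u,v)$ and $c'=(u',v')$, we extend $\prec_s$ as follows:

- for $s$ strict, $c'\prec_s c$ means that $u\lhd u'$ and $v'\lhd v$;
- for $s$ proper, $c'\prec_s c$ means that $c'\subseteq c$ and at least one of $u\lhd u'$ and $v'\lhd v$ holds.

On solid cells this agrees with Definition 2. The relation $c'\prec_s c$ is preserved when $c'$ is replaced by a cell that it contains, or $c$ by a cell that contains it. Note that $c\prec_s c$ is now possible.

Given a base $B$ and a map $\Lambda$ assigning a non-empty set of atoms to each cell, we put
$$\begin{aligned}
R^-(c)&=B\cup\{s\mid s\in\mathrm{obs}\,\Lambda(c')\text{ for some }c'\prec_s c\text{ with }c'\neq c\},\\
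R^+(c)&=R^-(c)\cup\{s\in\mathrm{obs}\,\Lambda(c)\mid c\prec_s c\}.
\end{aligned}\tag{1}$$
If $c$ consists of two zones, then $R^+(c)=R^-(c)\cup\mathrm{obs}\,\Lambda(c)$. An atom $a\in\Lambda(c)$ is *full* at $c$ if $\mathrm{req}\,a=R^+(c)$.

**Definition 7.** *Descriptions* are defined inductively. A description consists of a grid over finite marked orderings with a solid corner, a base $B$ (empty for a triangle), and a map $\Lambda$ as above that takes singleton values on solid cells. Its *atoms* are those of the sets $\Lambda(c)$, and its *corner atom* is the one assigned to the corner.

In a triangle, the cells $(u,u)$ with $u$ a zone are called *zone cells*. Every other cell of a description is declared *flat* or a *band*. The following conditions are required.

1. If $c$ is flat, all the atoms of $\Lambda(c)$ are full.
2. If $c$ is a band, it consists of two zones. The set $\Lambda(c)$ contains a full atom, and an atom $a^-$ with $\mathrm{obs}\,a^-\subseteq\mathrm{req}\,a^-=R^-(c)$. To each non-full $a\in\Lambda(c)$ is attached a rectangular description with base $R^-(c)$, corner atom $a$, and atoms in $\Lambda(c)$.
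3. If $c=(u,u)$ is a zone cell, $\Lambda(c)$ contains a full atom. To each non-full $a\in\Lambda(c)$ is attached a triangular description with corner atom $a$ and atoms in $\Lambda(c)$. In addition, a number $n_u\ge1$ is given, together with an exact labeling, by atoms of $\Lambda(c)$, of the triangle of an $n_u$-element ordering.
4. In a triangle, every description attached to a band $(u,v)$ has row width at most $n_u$ and column width at most $n_v$.

Here the *row width* of a rectangular description is the largest number of consecutive solid rows in its own grid or, recursively, in an attached description. The *column width* is defined likewise.

A description is a finite object, and the conditions above can be checked by an algorithm. The next proposition shows that every description denotes an exact labeling.

**Proposition 8.**

1. *Take a rectangular description with base $B$, row width at most $m$ and column width at most $n$. Let $I$ be obtained from its rows by replacing each zone by a given $m$-host $Z$. Let $J$ be obtained from its columns by replacing each zone by a given $n$-host $Z'$. Then $I\times J$ has a labeling that is exact over $B$.*
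2. *For every triangular description, the triangle of some constructible ordering has an exact labeling.*

*In both cases, the labeling uses only atoms of the description, and its corner carries the corner atom.*

*Proof.* We prove both statements by induction on the nesting of descriptions. The plan is to expand each cell separately and then check that the pieces fit together.

Each row or column $u$ is replaced by an ordering $Z_u$. This is a singleton if $u$ is solid. For a zone of a rectangle it is the given host, and for a zone of a triangle it is an $n_u$-host built below. A cell $c=(u,v)$ thus expands into a block $[c]$. This block is the triangle of $Z_u$ if $c$ is a zone cell, and $Z_u\times Z_v$ otherwise. We label each block so that:

- **(P1)** all labels belong to $\Lambda(c)$;
- **(P2)** the labeling of $[c]$, taken on its own, is exact over $R^-(c)$;
- **(P3)** every atom of $\Lambda(c)$ occurs in $[c]$. If $u$ is a zone, it occurs after any given row. If $v$ is a zone, it occurs before any given column.

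*Zone cells.* Here $R^-(c)=\emptyset$. Color $\mathbb Q$ densely by the atoms of $\Lambda(c)$ and the numbers $1,\dots,n_u$. For $q\in\mathbb Q$, choose an exactly labeled ordering $L_q$ according to the color of $q$:

- for a non-full atom, apply the induction hypothesis to the attached description;
- for a number $k$, take the first $k$ elements of the given finite labeling;
- for a full atom, take the first element of that labeling.

Put $Z_u=\sum_qL_q$. This is a constructible $n_u$-host. For $q<r$, label the cells of $L_q\times L_r$ by the color of $q$ if this color is a full atom, and by a fixed full atom otherwise.

Whenever $q<r$, every atom of $\Lambda(c)$ occurs in a cell whose coordinates both have indices strictly between $q$ and $r$. This gives (P3). It also shows that the requests witnessed inside a cell of $L_q\times L_r$ are exactly $\mathrm{obs}\,\Lambda(c)=R^+(c)$. Exactness within each $L_q$ is inherited, so (P2) holds.

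*Flat cells.* A solid cell receives its unique atom. Otherwise, let $(x_i)$ be strictly increasing and cofinal in $Z_u$ if $u$ is a zone, and constant if not. Let $(y_i)$ be strictly decreasing and coinitial in $Z_v$ if $v$ is a zone, and constant if not. Label the cells $(x_i,y_i)$ so that each atom of $\Lambda(c)$ occurs infinitely often. Label the other cells arbitrarily in $\Lambda(c)$. This gives (P3).

Let $d\in[c]$. If $c\prec_s c$, then $(x_i,y_i)\prec_s d$ for all large $i$. If not, no $d'\in[c]$ satisfies $d'\prec_s d$. Since all labels are full, (P2) follows from (1).

*Bands.* Color $\mathbb Q$ densely by $\Lambda(c)$. If the color of $q$ is not full, let $I_q\times J_q$ be the labeled rectangle that the induction hypothesis yields from the attached description, with hosts $Z_u$ and $Z_v$. The conditions on widths allow this. If the color is full, let $I_q\times J_q=Z_u\times Z_v$, labeled constantly by $a^-$. In both cases $I_q\times J_q$ is exact over $R^-(c)$.

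By Lemma 6, we may identify $Z_u$ with $\sum_qI_q$ and $Z_v$ with $\sum_qJ_q$. For $q>r$, label $I_q\times J_r$ by $a^-$. For $q<r$, label it by the color of $q$ if this color is full, and by a fixed full atom otherwise. To check (P2), let $d\in I_q\times J_r$.

- If $q>r$, all the cells contained in $d$ are labeled $a^-$, and $\mathrm{obs}\,a^-\subseteq\mathrm{req}\,a^-=R^-(c)$.
- If $q=r$, the cells contained in $d$ either lie in $I_q\times J_q$ or are labeled $a^-$. Exactness is inherited from $I_q\times J_q$.
- If $q<r$, every atom of $\Lambda(c)$ occurs in some $I_{q'}\times J_{r'}$ with $q<q'\le r'<r$, hence strictly inside $d$. The label of $d$ is full, as required.

The last observation also gives (P3).

*Assembling the blocks.* Let $d\in[c]$ and $c'=(u',v')\neq c$. By (P2) and (1), it suffices to prove the following: $s$ has a witness $d'\prec_s d$ in $[c']$ if and only if $c'\prec_s c$ and $s\in\mathrm{obs}\,\Lambda(c')$.

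The forward implication follows from (P1) and the definition of $\prec_s$. For the converse, we use (P3). If $u<u'$ and $v'<v$, any witness in $[c']$ will do. Suppose that $u=u'$ and $v'<v$. If $u$ is a zone, take a witness whose row comes after that of $d$. If $u$ is solid, then $s$ is proper and any witness will do. The case $u<u'$, $v'=v$ is symmetric.

Finally, for a triangle, the resulting ordering is a finite sum of constructible orderings, and is therefore constructible. ∎

## 4 The Behavior of a Labeling at Limits

We now start from an arbitrary ordering $L$ with both endpoints and an exact labeling $\lambda$ of its triangle. Reversing $L$ exchanges rows and columns and preserves every $\prec_s$. Arguments "by symmetry" refer to this operation.

We extend $L$ to a marked ordering $\overline L$ whose solid elements are those of $L$. Immediately after each non-empty initial segment without a greatest element, we add a *left zone*. Immediately before each non-empty final segment without a least element, we add a *right zone*. When both are added at the same cut, the left zone comes first.

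With its order topology, $\overline L$ is the Stone space of the Boolean algebra generated by the segments of $L$. We use the following standard properties.

- $\overline L$ is complete and compact. Its solid elements are isolated and form a dense subset.
- A left zone is approached only from the left, and a right zone only from the right.
- The supremum of a non-empty set without a greatest element is a left zone, and symmetrically for infima.

Since a zone is approached from one side only, we also have:

> **(O)** If a zone $u$ lies in the closure of $X\subseteq L$, then every solid element close enough to $u$ has elements of $X$ on both sides.

The triangle of $\overline L$ is compact, and the solid cells are dense in it. The relation $\lhd$ is closed, because it is obtained from $\le$ by removing isolated pairs. Hence every $\prec_s$ is closed.

For a cell $c$ of $\overline L$, let $\Lambda(c)$ be the set of atoms that label solid cells in every neighborhood of $c$. As $A$ is finite, $\Lambda(c)$ is non-empty, and all the solid cells close enough to $c$ have their label in $\Lambda(c)$. The set
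$$W_s=\{c\mid s\in\mathrm{obs}\,\Lambda(c)\}$$
is the closure of the set of witnesses of $s$. We define $R^-$, $R^+$ and fullness by (1), with $B=\emptyset$. Thus $s\in R^+(c)$ if and only if $c'\prec_s c$ for some $c'\in W_s$. In particular, $R^+$ is monotone with respect to containment.

**Example 9.** In Example 4, the two copies of $\omega$ are followed by left zones $u$ and $v$. We have $\Lambda(u,v)=\{a^-,a,a^+\}$, $R^-(u,v)=\emptyset$ and $R^+(u,v)=\{s\}$. The cell $(u,v)$ summarizes the whole band.

Our goal in this section is to show that the cells of $\overline L$ behave as required in Definition 7.

**Lemma 10.** *For every cell $c$ and every $a\in\Lambda(c)$, we have $R^-(c)\subseteq\mathrm{req}\,a\subseteq R^+(c)$.*

*Proof.* The set $\{c\mid s\in R^+(c)\}$ is a projection of a compact set, so it is closed. By exactness, it contains every solid cell whose label requests $s$. This proves the second inclusion.

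For the first, let $c=(u,v)$, and let $c'=(u',v')\in W_s$ satisfy $c'\prec_s c$ and $c'\ne c$. We show that all the solid cells close enough to $c$ request $s$. By symmetry, assume that $v'<v$. Choose a neighborhood $V'$ of $v'$ that lies entirely below some neighborhood of $v$. Let $X$ be the set of rows of the solid witnesses of $s$ with column in $V'$. Then $u'$ lies in the closure of $X$.

If $u<u'$, then $X$ has an element above $u$, and this element is above all the solid elements close enough to $u$. If $u=u'$ is a zone, each solid element close enough to $u$ has an element of $X$ above it, by (O). In both cases, every solid cell close enough to $c$ has a witness strictly inside it. If $u=u'$ is solid, then $s$ is proper and $u\in X$, which suffices. ∎

**Lemma 11.** *Unless $c$ consists of two left zones or of two right zones, all the atoms of $\Lambda(c)$ are full.*

*Proof.* By Lemma 10, it suffices to take $s$ such that $c\in W_s$ and $c\prec_s c$, and to show that all the solid cells close enough to $c=(u,v)$ request $s$. Since $c\prec_s c$, the cell $c$ is not solid.

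- Suppose that exactly one coordinate is a zone, say $u$. Then $s$ is proper, and we apply (O) to the rows of the witnesses of $s$ in column $v$.
- Suppose that $u$ is a left zone and $v$ a right zone. A solid cell close to $c$ has a whole neighborhood of $c$ strictly inside it, and this neighborhood contains a solid witness.
- Suppose that $u$ is a right zone and $v$ a left zone. A solid witness close to $c$ is strictly inside all the cells of some neighborhood of $c$. ∎

In the remaining cases, we look near $c$ for pieces of the labeling that can be moved around independently of their context.

**Definition 12.** A *triangular window* is the triangle of a segment of $L$ with both endpoints. Its base is empty. A *rectangular window* with base $B$ is a rectangle $I\times J$, where $I<J$ are segments of $L$, that has a corner $e$ and satisfies:

- **(W1)** every solid cell $d\subseteq e$ outside the window has $\mathrm{obs}\,\lambda(d)\subseteq B$;
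- **(W2)** every $s\in B$ has a solid witness $d'$ outside the window such that $d'\prec_s d$ for all cells $d$ of the window.

Triangular windows satisfy (W1) and (W2) vacuously. The *height* of a window with corner $e$ is the number of elements of $\mathrm{req}\,\lambda(e)$.

**Lemma 13.** *Let $c=(u,v)$ consist of two left zones or of two right zones, and let $N_u,N_v$ be neighborhoods of $u,v$.*

1. *The set $\Lambda(c)$ contains a full atom. If $u<v$, it also contains an atom $a^-$ with $\mathrm{obs}\,a^-\subseteq\mathrm{req}\,a^-=R^-(c)$.*
2. *Every $a\in\Lambda(c)$ labels the corner of a window with rows in $N_u$, columns in $N_v$, and labels in $\Lambda(c)$. This window is triangular if $u=v$, and rectangular with base $R^-(c)$ if $u<v$.*

*Proof.* By symmetry, assume that $u$ and $v$ are left zones. Choose segments $U\subseteq N_u$ and $V\subseteq N_v$ of $L$, with suprema $u$ and $v$, such that all the cells with row in $U$ and column in $V$ have their label in $\Lambda(c)$. We take $U=V$ if $u=v$, and $U<V$ otherwise. Each atom of $\Lambda(c)$ occurs at a cell whose row and column are as far in $U$ and $V$ as we wish.

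Fix a row in $U$, and choose an occurrence of each atom of $\Lambda(c)$ in a later row of $U$ and a column of $V$. Then choose a column in $V$ after the columns of these occurrences. The cell formed by the fixed row and this column requests all of $\mathrm{obs}\,\Lambda(c)$, so its label is full by Lemma 10.

If $u=v$, an occurrence $(x,y)$ of $a$ with $x,y\in U$ is the corner of a suitable triangular window. It remains to treat the case $u<v$. Put $B=R^-(c)$. We claim:

> $(*)$ For every $y\in V$, there is $\xi(y)\in U$ such that every solid cell $d\subseteq(\xi(y),y)$ has $\mathrm{obs}\,\lambda(d)\subseteq B$.

Indeed, let $s\notin B$. The closed sets $\{c'\in W_s\mid c'\subseteq(x,y)\}$ decrease as $x$ increases in $U$. A cell $c'$ in their intersection would be contained in $(u,y)$. It would thus satisfy $c'\prec_s c$ and $c'\ne c$, giving $s\in B$. By compactness, one of these sets is empty. Since $S$ is finite, $(*)$ follows.

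Fix $y'\in V$. For every $x\ge\xi(y')$ in $U$, the claim, exactness and Lemma 10 give
$$\mathrm{obs}\,\lambda(x,y')\subseteq\mathrm{req}\,\lambda(x,y')=B.\tag{2}$$
This provides $a^-$.

Given $a\in\Lambda(c)$, choose an occurrence $(x,y)\in U\times V$ of $a$ with $x\ge\xi(y')$ and $y\ge y'$. Put $x'=\max(x,\xi(y))$, and consider the rectangle $[x,x']\times[y',y]$ of $L$. A cell contained in $(x,y)$ that lies outside this rectangle is contained in $(\xi(y'),y')$ or in $(\xi(y),y)$. Hence (W1) holds. By (2), every $s\in B$ has a witness $d'\prec_s(x',y')$. Since $(x',y')$ is contained in every cell of the rectangle, (W2) holds as well. ∎

## 5 Constructible Orderings Characterize the Logic of Subintervals

To obtain a description, it remains to select finitely many elements of $\overline L$. We do this in Section 5.1, and carry out the induction on the height in Section 5.2. We keep the notation of Section 4.

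### 5.1 A Finite Skeleton Theorem

Adding witnesses one at a time need not terminate, since each new element creates new cells with new requests. We proceed in the opposite direction, and shrink $\overline L$ as far as possible.

**Theorem 14.** *Every finite set $X_0\subseteq\overline L$ is contained in a finite set $K\subseteq\overline L$ such that:*

1. *if $c$ is a cell of $K$ and $s\in R^-(c)$, then some cell $c'\ne c$ of $K$ satisfies $c'\in W_s$ and $c'\prec_s c$;*
2. *two solid elements that are consecutive in $K$ are consecutive in $L$.*

*Proof.* The idea is that the minimal witnesses of a request form an increasing curve. Near the rightmost limit of a candidate set $K$, all the witnesses can then be traded for finitely many.

To handle Property 2, we add a strict request $s_0$, and let $W_{s_0}$ be the set of all cells. Like every $W_s$, this set is the closure of its solid cells.

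*Step 1: minimal witnesses.* Let $M_s$ be the set of elements of $W_s$ that are minimal for containment. Every element of $W_s$ contains an element of $M_s$: by compactness, we can first maximize the row and then minimize the column. Two distinct elements of $M_s$ are incomparable for containment, so one of them has both a smaller row and a smaller column. We order $M_s$ accordingly.

We claim that $M_s$ is closed. Suppose that $c=(u,v)\notin M_s$ lies in its closure. Then $c\in W_s$, and $c$ is comparable coordinatewise with every element of $M_s$. By symmetry, assume that $c$ lies in the closure of the set $M$ of elements of $M_s$ that are coordinatewise below $c$. This set has no greatest element. Hence $u$ and $v$ are the suprema of its rows and of its columns, and both are left zones.

As $c$ is not minimal, it contains another cell $c'=(u',v')\in W_s$. We may assume that $v'<v$. Indeed, if $v'=v$, then $u'>u$, and we can replace $c'$ by a nearby solid witness, whose column is smaller than $v$. But then $c'$ is strictly inside every large enough element of $M$, contradicting minimality. This proves the claim.

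*Step 2: a minimal set.* Call a closed set $K$ with $X_0\subseteq K\subseteq\overline L$ *sufficient* if the following holds for every request $s$ and every cell $c$ of $K$:

> if $c'\prec_s c$ for some $c'\in M_s$, then $c'\prec_s c$ for some $c'\in M_s\cap K^2$.

The set $\overline L$ is sufficient. The intersection of a chain of sufficient sets is sufficient, by compactness, because the sets $\{c'\in M_s\cap K^2\mid c'\prec_s c\}$ are closed. By Zorn's lemma, there is a minimal sufficient set $K$.

*Step 3: $K$ is finite.* Suppose not. By symmetry, we may assume that $K$ contains an infinite increasing sequence. Let $E$ be the set of suprema of the non-empty subsets of $K$ that have no greatest element. Then $E$ is a non-empty subset of $K$, and it contains its own supremum $z$. This element is a left zone. For each $s$, put
$$F_s=\{(u,v)\in M_s\cap K^2\mid u<z\le v\},\qquad G_s=\{(u,v)\in M_s\cap K^2\mid v\le z\}.$$
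If $F_s$ is non-empty, it has a greatest element $f_s$. Otherwise, its columns would have a supremum in $E$ greater than $z$. If $G_s$ is non-empty, it has a greatest element $g_s$, by compactness.

Choose $w<z$ such that no element of $X_0$, and no coordinate of any $f_s$ or $g_s$, lies strictly between $w$ and $z$. Let $K'$ be obtained from $K$ by removing all the elements strictly between $w$ and $z$. Then $K'$ is closed and contains $X_0$. It is smaller than $K$, since $z\in E$.

We check that $K'$ is sufficient. Let $c=(u,v)$ be a cell of $K'$, and let $c'=(u',v')\in M_s\cap K^2$ satisfy $c'\prec_s c$.

- If $v<z$, then $u'\le v'\le v\le w$. So $c'$ is a cell of $K'$.
- If $v\ge z$ and $v'>z$, then either $u'\ge z$, or $c'\in F_s$ and thus $u'\le w$. Again, $c'$ is a cell of $K'$.
- If $v\ge z$ and $v'\le z$, then $c'\in G_s$, and $g_s=(u'',v'')$ is a cell of $K'$. We have $u''\ge u'$ and $v''\le z\le v$. Since $z$ is a zone, $v''\lhd v$. It follows that $g_s\prec_s c$, whether $s$ is strict or proper.

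This contradicts the minimality of $K$.

*Step 4: the two properties.* Let $c$ be a cell of $K$ and $s\in R^-(c)$. Some $c''\in W_s$ satisfies $c''\prec_s c$ and $c''\ne c$. In particular, $c\notin M_s$. The cell $c''$ contains an element of $M_s$, so sufficiency yields $c'\in M_s\cap K^2$ with $c'\prec_s c$. Necessarily $c'\ne c$, which proves Property 1.

Finally, $M_{s_0}$ is the set of cells $(u,u)$. If an element of $L$ lies strictly between two solid elements of $K$, then by sufficiency so does an element of $K$. This proves Property 2. ∎

**Example 15.** In Examples 4 and 9, with $X_0=\{x_0,t\}$, we can take $K=\{x_0,u,v,t\}$. The cells of $K$ with $s\in R^-$ are $(x_0,v)$, $(u,t)$ and $(x_0,t)$. The single cell $(u,v)$ serves all three.

### 5.2 Application to Satisfiability

**Theorem 16.** *For every window, there is a description with the same shape, base and corner atom, all of whose atoms occur in the window. For a rectangular window $I\times J$, its row width can be taken to be the size of a finite segment of $I$, and its column width that of a finite segment of $J$.*

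*Proof.* We argue by induction on the height of the window. Let $e$ be its corner and $B$ its base. Apply Theorem 14, with the coordinates of $e$ as $X_0$. The grid of the description consists of the cells of $K$ that lie in the closure of the window, and $\Lambda$ is inherited from $\overline L$. The closure of a segment of $L$ is convex and open in $\overline L$. Hence all the atoms of the description occur in the window.

We first check that $R^-(c)$, computed in the description with base $B$, equals $R^-(c)$ computed in $\overline L$. The first set is contained in the second, because (W2) and the closedness of $\prec_s$ show that $B$ is contained in the second.

Conversely, let $s$ belong to the second set, and take $c'$ as in Property 1 of Theorem 14. If $c'$ is a cell of the description, we are done. Otherwise, $c'\subseteq e$ lies outside the closure of the window. Since $e$ is solid, all the cells close to $c'$ are also contained in $e$ and outside the window. One of them is a solid witness of $s$, so $s\in B$ by (W1).

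Consequently, $R^+$ and fullness also have the same meaning in the description and in $\overline L$.

For each zone $u$ of the description, fix a neighborhood $N_u$ such that:

- the solid elements of $N_u$ lie in the segment of the window whose closure contains $u$;
- every solid cell with both coordinates in $N_u$ has its label in $\Lambda(u,u)$.

A cell that does not consist of two left zones or of two right zones is declared flat. It satisfies Condition 1 of Definition 7, by Lemma 11.

Any other cell $c=(u,v)$ is a zone cell if $u=v$, and is declared a band if $u<v$. Lemma 13 provides the required full atom and, for a band, the atom $a^-$. It also provides a window for each non-full $a\in\Lambda(c)$, with rows in $N_u$ and columns in $N_v$. By Lemma 10,
$$\mathrm{req}\,a\subsetneq R^+(c)\subseteq R^+(e)=\mathrm{req}\,\lambda(e).$$
This window thus has a smaller height. We attach to $a$ the description given by the induction hypothesis. Its atoms belong to $\Lambda(c)$.

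It remains to deal with widths. Suppose that the window is a rectangle $I\times J$. By Property 2 of Theorem 14, a run of consecutive solid rows of the description is a finite segment of $I$. The row widths of the attached descriptions are sizes of finite segments of $I$, by induction. The same holds for columns, which proves the last assertion of the theorem.

Suppose now that the window is a triangle, and let $u$ be a zone. Consider the row widths of the descriptions attached to bands in row $u$, and the column widths of those attached to bands in column $u$. Each of these finitely many numbers is the size of a finite segment of $L$ contained in $N_u$. Take a longest such segment, or any solid element of $N_u$ if there is none, and let $n_u$ be its size. The restriction of $\lambda$ to its triangle is exact and uses only atoms of $\Lambda(u,u)$. Conditions 3 and 4 of Definition 7 are now satisfied. ∎

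**Theorem 17.** *For a formula $\chi$ of the logic of subintervals, the following are equivalent:*

1. *$\chi$ is satisfiable over some linear ordering;*
2. *some triangular description has its corner atom in $A_\chi$;*
3. *$\chi$ is satisfiable over a constructible ordering.*

*Satisfiability over the class of all linear orderings is decidable.*

*Proof.* Assume (1). By Proposition 3, some exact labeling of a triangle has its corner atom in $A_\chi$. The whole triangle is a window, so Theorem 16 gives (2). Propositions 8 and 3 show that (2) implies (3), and (3) trivially implies (1).

Descriptions can be enumerated, so the satisfiable formulas are recursively enumerable. On the other hand, reading each proposition letter as a binary predicate translates $\chi$ into a first-order sentence. Together with the axioms of linear orderings, this sentence has a model exactly when $\chi$ is satisfiable. By Gödel's completeness theorem, the unsatisfiable formulas are recursively enumerable too. Running both enumerations in parallel decides the problem. ∎

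The *logic of superintervals* is defined in the same way, using the converses of the two relations between cells.

**Corollary 18.** *Satisfiability of the logic of superintervals over the class of all linear orderings is decidable.*

*Proof.* Build the system of $\chi$ as in Proposition 3. The truth of $\chi$ at $(x_0,y_0)$ depends only on the cells that contain $(x_0,y_0)$. These form the rectangle $I\times J$, where $I=-\{x\mid x\le x_0\}$ and $J=-\{y\mid y\ge y_0\}$. Its corner is $(x_0,y_0)$, and containment in it is the converse of containment in $L$. Conversely, every rectangle $I\times J$ with a corner arises in this way from $(-I)+(-J)$, with $x_0<y_0$. So $\chi$ is satisfiable, with or without point intervals, if and only if some rectangle has a labeling that is exact over $\emptyset$ and has its corner atom in $A_\chi$.

Given such a rectangle, extend its labeling to the triangle of $I+J$ by means of a new atom with empty $\mathrm{req}$ and $\mathrm{obs}$. The extension is exact, and $I\times J$ is a window with empty base. Theorem 16 yields a rectangular description over the original atoms, with empty base and corner atom in $A_\chi$. Conversely, such a description yields a suitable rectangle, by Proposition 8. We conclude with the same two enumerations as in Theorem 17. ∎

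**Remark 19.** The replacement step of [2] writes a word as the product of its factors along a cofinal sequence of cuts. This requires the sequence to be continuous, which cannot always be arranged at uncountable cofinalities. The main theorem of [2] in fact fails as stated.

To see this, let $\mathcal L_1$ be the language of words over $\{a,b\}$ indexed by nonzero limit ordinals. Let $\mathcal L_2\subseteq\mathcal L_1$ consist of the words that are constant on a closed unbounded set of positions. Both are accepted by automata on linear orderings. For $\mathcal L_2$, the automaton guesses the set and checks closure and unboundedness with its limit transitions.

A word of $\mathcal L_1$ that is constructible in the sense of [2] ends with $v^\omega$ or $v^{\omega_1}$ for some non-empty $v$. The first positions of the copies of $v$ show that it lies in $\mathcal L_2$. Yet the characteristic word of a stationary and co-stationary subset of $\omega_1$ belongs to $\mathcal L_1\setminus\mathcal L_2$.

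Our argument is not affected. Lemma 13 extracts finitely many windows near a limit, and never factorizes the part of the ordering that approaches it.

## 6 Conclusion and Further Work

We have shown that the logics of subintervals and of superintervals are decidable over the class of all linear orderings. For subintervals, two formulas that agree on all models over constructible orderings agree on all models. The contrast with the discrete case has a simple explanation: a formula can describe a computation, but it cannot prevent an infinite stretch of that computation from being replaced by a shuffle of a few of its pieces.

Our proof gives no complexity bound. The nesting depth of the descriptions that we build is at most the number of modal subformulas, but Theorem 14 says nothing about the size of a skeleton. A quantitative version of that theorem would be the natural first step towards the exact complexity.

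It would also be interesting to know which further modalities can be added without losing decidability, and whether the method adapts to Dedekind-complete orderings, where shuffles would have to be completed.
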